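# A short proof of Bridson's theorem on controlled embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson proved that if a class of finitely generated groups is closed under isometric amalgamation along finitely generated free groups, then each of its members embeds quasi-isometrically in a member with no proper subgroups of finite index. We replace his tower of extensions by one amalgamation of two free products, whose geometry is checked by counting syllables. The resulting group is generated by four elements. We also shorten the proof of his companion theorem on non-positively curved spaces.

**AMS Classification.** 20E26, 20E06; 20F65, 20F67

**Keywords.** Finite quotients, isometric amalgamation, non-positive curvature

## 0 Introduction

How much must be added to a finitely generated group in order to destroy all of its finite quotients, if every step has to respect word metrics? The purpose of this note is to show that very little is needed. We give a new proof of the main theorem of [1], whose lettering we retain.

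**Theorem A** (Bridson). *Suppose that $\mathcal G$ is a class of finitely generated groups, closed under isometric amalgamation along finitely generated free groups. Then each $G\in\mathcal G$ is a quasi-isometrically embedded subgroup of some $\widehat G\in\mathcal G$ that has no proper subgroups of finite index.*

The proof shows in addition that $\widehat G$ can be generated by four elements.

The only earlier proof that I know is the original one. It first passes from $G$ to a free product with a non-Hopfian group of Wise [11], in which Malcev's argument gives an element that dies in every finite quotient. It then adds a free factor, changes generators, and performs three successive rounds of HNN extensions. Each round kills old generators in finite quotients but introduces new ones. A twisted double ends the process. The word metric has to be followed through all of these stages.

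We keep the first move, passing to a group $H=G*T$ that contains an element $g$ of infinite order which dies in every finite quotient. (A comparison of orders replaces the Hopf property.) We then write down the answer:
$$
\widehat G=(H_1*H_2)*_F(H_3*H_4),
$$
where the $H_k$ are copies of $H$ and $F$ is free. Each amalgamating relation has the form $p_1p_2=p_3p_4$ with $p_k\in H_k$. The key observation is that such an amalgamation is isometric as soon as the elements taken from each $H_k$ are non-trivial and *distinct*. This condition is so weak that the relations can be chosen to express every generator as a word in the four copies of $g$.

The same group $T$ leads to a short proof of the geometric theorem in [1].

**Theorem C** (Bridson). *Let $X$ be a compact, connected, non-positively curved space. Then $X$ embeds isometrically in a compact, connected, non-positively curved space $\overline X$ with no non-trivial connected finite-sheeted coverings. If $X$ is a polyhedral complex of dimension $n\ge2$, then $\overline X$ can be chosen to be a polyhedral complex of dimension $n$.*

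The separate estimate on Dehn functions in [1, Theorem B] is not treated here.

Several of our ingredients are borrowed. The group $T$ is a small variation on Wise's group [11]. Comparing the orders of conjugate elements in a finite quotient is a classical device, used by Higman [6], whose four-generator group is also an amalgam of two halves along a free group. In our setting the comparison shows that an edge group is not separable; Hoda, Wise and Woodhouse [8] proved that this is the only obstruction to residual finiteness for groups such as $T$. Gluing copies of a group so that they kill one another's finite quotients is the strategy of Wise [12] and Bridson [1]. Imposing relations that express all generators in terms of a few chosen elements goes back to Higman, Neumann and Neumann [7], and is familiar from small cancellation over free products [9, Chapter V]; see also [3]. What I believe to be new is the construction in Section 2, with its one-step control of the metric, and the particular complex in (3.2).

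Many groups without finite quotients are now available, for example those in [4] and [10], and there are strong embedding theorems of other kinds, such as [5]. These do not directly yield Theorem A, because $\mathcal G$ need not contain the groups concerned. For instance, $\mathcal G$ could be the class of finitely generated groups that contain a copy of $G$.

Section 1 contains the definitions and the properties of $T$. Theorem A is proved in Section 2, using nothing from the literature except the normal form theorems. Theorem C is proved in Section 3.

## 1 Isometric amalgamation and a group that is not residually finite

We use the following standard facts [9, IV.1–2]. In $V_1*_FV_2$, a product of two or more elements taken alternately from $V_1\smallsetminus F$ and $V_2\smallsetminus F$ lies in neither $V_1$ nor $V_2$. In a free product, each element has a unique expression as an alternating product of non-trivial elements of the factors, called its *syllables*. In an HNN extension, a word that involves stable letters and represents $1$ contains a subword $u^{\mp1}hu^{\pm1}$, where $u$ is a stable letter and $h$ lies in the corresponding associated subgroup (Britton's lemma).

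**1.1 Definition** [1, 1.3]. A homomorphism between groups with chosen finite generating sets is an *isometric embedding* if it preserves word length. The fundamental group of a finite graph of groups is an *isometric amalgam* if one can choose a finite generating set for each vertex group and each edge group so that all of the edge inclusions are isometric embeddings.

The hypothesis of Theorem A is that an isometric amalgam lies in $\mathcal G$ whenever its vertex groups lie in $\mathcal G$ and its edge groups are free of finite rank. As in [1], the graph may have loops and the edge groups may be trivial. In particular, if $G,G'\in\mathcal G$ then $G*G'$ and $G*\mathbb Z$ lie in $\mathcal G$. Note that the definition allows any finite generating set for an edge group.

The following fact is noted in [1]. We include its proof.

**1.2 Lemma.** *If $\Gamma=V_1*_FV_2$ is an isometric amalgam, then $V_1\hookrightarrow\Gamma$ is an isometric embedding, where $\Gamma$ is given the union of the generating sets of $V_1$ and $V_2$.*

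**Proof.** Let $v\in V_1\smallsetminus\{1\}$. Among the shortest words representing $v$ in $\Gamma$, choose one with the fewest blocks, a block being a maximal subword in the generators of one $V_i$. A block that represents an element of $F$ can be rewritten in the generators of the other factor without increasing its length. If there were two or more blocks, one of them would represent an element of $F$, and rewriting it would reduce their number. So there is only one block. Either it is a word in the generators of $V_1$, or it represents an element of $V_1\cap V_2=F$ and can be rewritten as such a word. $\square$

Let $a,b$ be a basis of $\mathbb Z^2$, written multiplicatively, and put $c=ab^{-1}$. Let $T$ be the following HNN extension of $\mathbb Z^2$, with stable letters $s,t,z$:
$$
T=\langle a,b,s,t,z\mid ab=ba,\ \ s^{-1}as=c^2,\ \ t^{-1}bt=c^2,\ \ z^{-1}c^2z=c^2\rangle .
$$

**1.3 Lemma.** *The element $g=c^{-1}zcz^{-1}$ has infinite order, and every homomorphism from $T$ to a finite group kills it.*

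**Proof.** Since $c^{\pm1}\notin\langle c^2\rangle$ in $\mathbb Z^2$, Britton's lemma shows that $g^k\ne1$ for all $k\geq1$.

Now work in a finite quotient of $T$, and let $m$ be the order of $c^2$ there. The elements $a$ and $b$ are conjugate to $c^2$ and they commute, so $c^m=a^mb^{-m}=1$. Hence $\langle c\rangle$ is no larger than its subgroup $\langle c^2\rangle$. Thus $c$ is a power of $c^2$, so it commutes with $z$. $\square$

The next lemma is adapted from [1, 1.4].

**1.4 Lemma.** *If $\mathcal G$ is as in Theorem A and $G\in\mathcal G$, then $G*T\in\mathcal G$.*

**Proof.** Suppose that $x$ belongs to a finite generating set of some group, and that a homomorphism to $\mathbb R$ sends $x$ to $1$ and every generator into $[-1,1]$. Then $x^k$ has length $|k|$ for all $k$, so $\langle x\rangle$ is isometrically embedded.

Let $\mathcal S$ be a finite generating set for $G$. All homomorphisms to $\mathbb R$ below are trivial on $G$. We know that $G*\langle a\rangle\in\mathcal G$, and the map $a\mapsto1$ shows that $\langle a\rangle$ is isometrically embedded with respect to $\mathcal S\cup\{a\}$. Adjoining a stable letter $b$ that commutes with $a$ gives $G*\mathbb Z^2\in\mathcal G$.

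Give this group the generating set $\mathcal S\cup\{a,b,c^2\}$. There are homomorphisms to $\mathbb R$ that send $(a,b,c^2)$ to $(1,1,0)$ and to $(\frac12,0,1)$. So $\langle a\rangle$, $\langle b\rangle$ and $\langle c^2\rangle$ are all isometrically embedded, and adjoining $s,t,z$ gives $G*T\in\mathcal G$. $\square$

## 2 The proof of Theorem A

Let $F$ be the free group with basis $x_1,\dots,x_n$, and put $x_0=1$. We give $F$ the symmetric generating set
$$
\mathcal B=\{x_ix_j^{-1}\mid 0\le i,j\le n,\ i\ne j\}.
$$

**2.1 Lemma.** *Let $P$ and $Q$ be groups with finite generating sets $\mathcal A_P$ and $\mathcal A_Q$. Let $p_0=1,p_1,\dots,p_n$ be distinct elements of $P$, and let $q_0=1,q_1,\dots,q_n$ be distinct elements of $Q$. Then the homomorphism*
$$
\phi\colon F\to P*Q,\qquad \phi(x_i)=p_iq_i,
$$
*is an isometric embedding with respect to $\mathcal B$ and $\mathcal A=\mathcal A_P\cup\mathcal A_Q\cup\phi(\mathcal B)$. In particular, it is injective.*

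**Proof.** Let $w=(x_{i_1}x_{j_1}^{-1})\cdots(x_{i_l}x_{j_l}^{-1})$ be a shortest expression over $\mathcal B$ for an element $w\neq1$. Then $i_r\ne j_r$ by the definition of $\mathcal B$, and $j_r\ne i_{r+1}$ because otherwise the expression could be shortened. So every bracketed term in
$$
\phi(w)=p_{i_1}\,(q_{i_1}q_{j_1}^{-1})\,(p_{j_1}^{-1}p_{i_2})\,(q_{i_2}q_{j_2}^{-1})\cdots(q_{i_l}q_{j_l}^{-1})\,p_{j_l}^{-1}
$$
is non-trivial, and $\phi(w)$ has exactly $l$ syllables from $Q$.

Each element of $\mathcal A^{\pm1}$ has at most one syllable from $Q$, and reducing a product to normal form never increases the number of such syllables. Hence $\phi(w)$ has length at least $l$. It has length at most $l$ because $\phi(\mathcal B)\subset\mathcal A$. $\square$

**2.2 The proof of Theorem A.** Let $H_1,\dots,H_4$ be copies of $G*T$, and let $g_k\in H_k$ be the copy of $g$. Choose a finite generating set of non-trivial elements for each $H_k$, and list the members of all four sets as $y_1,\dots,y_n$.

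For each $k$, put $p_{0,k}=1$, and for $i=1,\dots,n$ in turn choose
$$
p_{i,k}\in
\begin{cases}
y_i\langle g_k\rangle&\text{if } y_i\in H_k,\\
\langle g_k\rangle&\text{otherwise,}
\end{cases}
$$
different from $p_{0,k},\dots,p_{i-1,k}$. This is possible because $g_k$ has infinite order.

By Lemma 2.1, the maps $x_i\mapsto p_{i,1}p_{i,2}$ and $x_i\mapsto p_{i,3}p_{i,4}$ embed $(F,\mathcal B)$ isometrically in $H_1*H_2$ and $H_3*H_4$. These two groups lie in $\mathcal G$ by Lemma 1.4, and therefore so does
$$
\widehat G=(H_1*H_2)*_F(H_3*H_4)=\langle H_1,H_2,H_3,H_4\mid p_{i,1}\,p_{i,2}=p_{i,3}\,p_{i,4},\ \ i=1,\dots,n\rangle .
$$

The $i$-th relation consists of one occurrence of $y_i$ together with powers of $g_1,\dots,g_4$. Solving it for $y_i$, we see that $g_1,\dots,g_4$ generate $\widehat G$. By Lemma 1.3, every homomorphism from $\widehat G$ to a finite group kills these four elements, and so is trivial. Applying this to the action on cosets, we conclude that $\widehat G$ has no proper subgroups of finite index.

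Finally, the copy of $G$ in $H_1$ is a retract of $H_1*H_2$. Homomorphisms between finitely generated groups are Lipschitz, so $G\hookrightarrow H_1*H_2$ is a quasi-isometric embedding. By Lemma 1.2, so is $G\hookrightarrow\widehat G$. $\square$

## 3 The non-positively curved case

As in [1], spaces carry length metrics, non-positively curved means locally CAT(0), and a closed geodesic is a locally isometric map of a circle. We need the following textbook facts. See [2, II.11.13] for the first, and [2, I.3, I.8, II.4] for the second.

**3.1 Proposition.**

1. *Let $Y$ and $Z$ be compact non-positively curved spaces, with $Y$ possibly disconnected, and let $L>0$. If the two ends of $Z\times[0,L]$ are attached to $Y$ by locally isometric embeddings, then the resulting space is non-positively curved.*
2. *A compact, connected, non-positively curved space has finitely generated fundamental group, and each essential loop in it is freely homotopic to a closed geodesic.*

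The substance of Theorem C lies in the next lemma. In [1, 3.3 and 3.5] it is proved by adjusting the lengths of generating loops and then realizing the tower of extensions geometrically. We instead glue five copies of one complex along a graph, rotating the graph each time.

**3.2 Lemma.** *There is a compact, connected, non-positively curved, piecewise Euclidean 2-complex $K$ that contains a closed geodesic and whose fundamental group has no non-trivial finite quotients.*

**Proof.** *Step 1: a complex $W$ with fundamental group $T$.* Let $\Sigma$ be the flat torus defined by a lattice with basis $a,b$, where $\|a\|=\|b\|=2$ and $\|a-b\|=1$. The elements $c,a,b,c^2$ of $\pi_1\Sigma$ are represented by closed geodesics $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ starting at the origin $o$. Their lengths $l_i$ are $1,2,2,2$.

Let $D=\mathbb R/\mathbb Z$, and let $d$ be the loop that runs once around $D$ from $0$. For $i=0,\dots,3$, take a cylinder $C_i=(\mathbb R/l_i\mathbb Z)\times[0,1]$. Attach its bottom to $\Sigma$ along $\gamma_i$, and its top to $D$ by reduction modulo $1$. The resulting complex $W$ is non-positively curved by 3.1(1).

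Let $e_i$ be the arc $\{0\}\times[0,1]$ in $C_i$, and let $e_4$ be the arc $\{1\}\times[0,1]$ in $C_3$. All five arcs run from $o$ to $0\in D$, so they form a graph $\Theta$ with two vertices and five edges of length $1$.

The inclusion $\Theta\hookrightarrow W$ is locally isometric. This is clear away from the vertices. Near a vertex, $W$ consists of a piece of $\Sigma$ or $D$ with half-discs attached along their diameters, and the five edges begin as the perpendicular radii of five different half-discs. A short path from one half-disc to another must meet $\Sigma$ or $D$. So points on different edges, at small distances $r$ and $r'$ from the vertex, are at distance $r+r'$ in $W$.

We write $\bar e$ for the reverse of a path $e$. The subspace $\Sigma\cup C_0\cup D$ deformation retracts to $\Sigma$, and $e_0d\bar e_0\simeq c$. By the Seifert–van Kampen theorem, $\pi_1(W,o)=T$, with
$$
s=e_1\bar e_0,\qquad t=e_2\bar e_0,\qquad z=e_3\bar e_0 .
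$$
The square $[0,1]\times[0,1]$ in $C_3$ gives $ce_4\simeq e_3d$. Hence, in $T$,
$$
e_4\bar e_3=c^{-1}(e_3d\bar e_3)=c^{-1}zcz^{-1}=g .
$$

*Step 2: the gluing.* Take copies $W_0,\dots,W_4$ of $W$. For $j=1,\dots,4$, join $W_0$ to $W_j$ by a copy of $\Theta\times[0,1]$, attaching $e_i\times\{0\}$ to the edge $e_{i+j}$ of $W_0$ and $e_i\times\{1\}$ to the edge $e_i$ of $W_j$. (Indices are read modulo $5$.) The resulting complex $K$ is non-positively curved by 3.1(1). Any two edges of a copy of $\Theta\times\{\frac12\}$ form a closed geodesic in it.

The $W_j$ are joined in the pattern of a tree, so $\pi_1K$ is generated by the five copies of $T$. Consider a homomorphism from $\pi_1K$ to a finite group. For $j=0,\dots,4$, the loop $e_{4+j}\bar e_{3+j}$ in $W_0$ represents the copy of $g$ in $W_j$, so it is killed, by Lemma 1.3. These five loops generate $\pi_1\Theta$. Thus $\pi_1\Theta$ is killed in $W_0$, and hence in every $W_j$.

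It follows that $s,t,z$ are killed in each copy of $T$. The relations of $T$ then give $a=b=c^2$ in the image, whence $c=ab^{-1}=1$ and $a=b=1$. So the homomorphism is trivial. $\square$

The deduction of Theorem C is Bridson's [1, 3.4, second proof].

**3.3 The proof of Theorem C.** By 3.1(2), there are closed geodesics $\alpha_1,\dots,\alpha_N$ in $X$ whose conjugacy classes generate $\pi_1X$. (Take $N=0$ if $X$ is simply connected.) Let $K_i$ be a copy of $K$, rescaled so that it has a closed geodesic of the same length as $\alpha_i$. Join that geodesic to $\alpha_i$ by a flat cylinder of height $L>\operatorname{diam}X$. The resulting space $\overline X$ is compact and connected, and it is non-positively curved by 3.1(1).

A path between points of $X$ that has length less than $L$ cannot reach any $K_i$. It can therefore be projected down the cylinders into $X$ without increasing its length. Hence $X\hookrightarrow\overline X$ is an isometric embedding.

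The group $\pi_1\overline X$ is generated by the images of $\pi_1X$ and the $\pi_1K_i$. A homomorphism to a finite group kills each $\pi_1K_i$, hence each $\alpha_i$, and hence $\pi_1X$. So $\overline X$ has no non-trivial connected finite-sheeted coverings.

If $X$ is a polyhedral complex, subdivide so that the attaching geodesics are edge paths. Then $\overline X$ is obtained from $X$ by adding finitely many Euclidean cells of dimension at most $2$, which proves the last assertion. $\square$
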